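\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\suc}{succ}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\title{Filter extension and cofinal homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that for every regular cardinal $\lambda$ and every $r<\omega$, each finite coloring of the $r$-chains of finite subsets of $\lambda$ has a cofinal homogeneous set. The same holds for Borel colorings of infinite chains. The case $\lambda=\aleph_1$, $r=3$ answers a 1991 question of Jech and Shelah. The proof obtains partition properties of $P_\kappa\lambda$ from the filter extension property, without normal measures. As an application, the least measurable cardinal $\kappa$ can have these partition properties for a proper class of $\lambda$.
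\end{abstract}
\maketitle

\section{Introduction}
Ramsey's theorem can be read as a statement about cofinal subsets of the directed set $\omega$. In this form it makes sense for other directed sets, and Jech \cite{Jech1973} proposed to study it for $P_\kappa\lambda=\{x\subseteq\lambda\mid |x|<\kappa\}$, ordered by inclusion. The resulting relations are difficult to establish even for $\kappa=\omega$, where no large cardinals are involved.

\begin{definition}
Let $\kappa\leq\lambda$ be infinite cardinals, $\kappa$ regular. For $H\subseteq P_\kappa\lambda$ and $r\leq\omega$, let $C_r(H)$ be the set of $\subsetneq$-increasing sequences of length $r$ of members of $H$. We call $H$ \emph{cofinal} if every member of $P_\kappa\lambda$ is included in a member of $H$.
\begin{itemize}
\item For $r<\omega$, $\Part^r(\kappa,\lambda)$ means that for every $\rho<\kappa$ and $F\colon C_r(P_\kappa\lambda)\to\rho$ there is a cofinal $H$ such that $F$ is constant on $C_r(H)$.
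\item $\Part^\omega(\kappa,\lambda)$ is the same statement for $r=\omega$, restricted to those $F$ whose fibers are Borel. Here $P_\kappa\lambda$ is discrete and its $\omega$-th power has the product topology.
\item $\kappa$ has the \emph{$\mu$-filter extension property} if every $\kappa$-complete filter on $\mu$ is included in a $\kappa$-complete ultrafilter.
\item $\kappa$ is \emph{indestructibly measurable} if it is measurable and remains so after every $\kappa$-directed closed forcing.
\end{itemize}
\end{definition}

A finite chain in a cofinal set extends to an infinite one, so $\Part^\omega(\kappa,\lambda)$ implies $\Part^r(\kappa,\lambda)$ for all $r<\omega$.

Jech and Shelah \cite{JechShelah} proved $\Part^2(\omega,\aleph_1)$ in ZFC. They also showed, by a method of Galvin, that Martin's Axiom implies $\Part^r(\omega,\lambda)$ for $r<\omega$ and $\lambda<2^{\aleph_0}$. Problem~2 in their closing list asks whether ZFC proves the relation for triples and two colors at $\aleph_1$. Problem~4 asks about all finite exponents and all infinite $\lambda$. We know of no earlier ZFC instance with $r\geq3$ and $\lambda$ uncountable.

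The usual induction on the exponent passes to a cofinal subset and then applies the previous case there. This step is blocked by a theorem of Laver \cite[Theorem 3]{JechShelah}: if $\lambda^{\aleph_0}=\lambda$, then some cofinal subset of $P_\omega\lambda$ fails the partition property for pairs.

We solve Problem~2, and Problem~4 for all regular cardinals:
\begin{theorem*}
$\Part^\omega(\omega,\lambda)$ holds for every infinite regular cardinal $\lambda$. In particular, $\Part^r(\omega,\lambda)$ holds for every such $\lambda$ and every $r<\omega$.
\end{theorem*}
We do not settle Problem~4 for singular $\lambda$.

The proof also works for certain uncountable $\kappa$. Let $\kappa$ be $\omega$ or indestructibly measurable, and let $\mu=\mu^{<\kappa}\geq\kappa$. Then
\[
\mu\text{-filter extension}\implies\Part^\omega(\kappa,\mu^+)\implies\Part^3(\kappa,\mu^+),
\]
and the three statements are equivalent when $2^\mu=\mu^+$.

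For uncountable $\kappa$, one ingredient is an idea of Hayut \cite{Hayut}. By means of an independent family, a single filter extension on $\mu$ decides $2^\mu$ many propositions coherently, and this can replace a measure on $P_\kappa\mu^+$. We use the idea to obtain a coherent sequence of ultrafilters on the sets $P_\kappa\delta$, $\delta<\lambda$; for $\kappa=\omega$, any fine ultrafilter on $P_\omega\lambda$ gives such a sequence. We then force with modifications of these ultrafilters. The generic ultrafilter on $P_\kappa\lambda$ admits diagonalization, which handles all exponents at once, and the diagonalization can be carried out in the ground model.

Several other ingredients have earlier sources. The auxiliary order $\QQ$ below is essentially the order on pairs $(a,A)$ in \cite[Section 2]{JechShelah}. Trees that split into sets of an ultrafilter were used for Ramsey theorems by Louveau \cite{Louveau}, and generic selective ultrafilters by Mathias \cite{Mathias}. Indestructibility under a collapse was used to produce generic ultrafilters on $P_\kappa\lambda$ by Fuchs \cite{Fuchs}.

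Section \ref{section:main} contains the main argument and the ZFC theorem. Section \ref{section:large} draws the consequences for uncountable $\kappa$.

\section{From filter extension to the partition property}\label{section:main}
Throughout this section, $\kappa<\lambda$ are infinite regular cardinals such that
\begin{equation}\label{eq:small}
|P_\kappa\delta|<\lambda\quad\text{for all }\delta<\lambda.
\end{equation}
This is automatic for $\kappa=\omega$. We write $X=P_\kappa\lambda$. Every member of $X$ is bounded in $\lambda$, so $|X|=\lambda$. All filters are proper. A filter on $P_\kappa\delta$ is \emph{fine} if it contains $\{z\mid\alpha\in z\}$ for every $\alpha<\delta$.

A \emph{tower} is a sequence $\langle U_\delta\mid\delta<\lambda\rangle$ such that $U_\delta$ is a fine $\kappa$-complete ultrafilter on $P_\kappa\delta$ (principal if $\delta<\kappa$), and for $\gamma<\delta<\lambda$ and $A\subseteq P_\kappa\gamma$,
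\[A\in U_\gamma\iff\{z\in P_\kappa\delta\mid z\cap\gamma\in A\}\in U_\delta.\]
The projections of any fine $\kappa$-complete ultrafilter on $X$ form a tower, so towers always exist for $\kappa=\omega$. The argument of \cite[Section 2]{Hayut} produces a tower from filter extension on a set that may be smaller than $\lambda$.

\begin{lemma}\label{lemma:tower}
Suppose that $\mu=\mu^{<\kappa}\geq\kappa$, that $2^{<\lambda}\leq2^\mu$, and that $\kappa$ has the $\mu$-filter extension property. Then there is a tower.
\end{lemma}
\begin{proof}
Let $\mathcal{B}$ consist of the sets $\{z\in X\mid z\cap\delta\in A\}$, where $\delta<\lambda$ and $A\subseteq P_\kappa\delta$. It is a $\kappa$-complete field of sets, and $|\mathcal{B}|\leq2^\mu$ by \eqref{eq:small}. By Hausdorff's theorem on independent families (see \cite[Section 2]{Hayut}), there are sets $I_B\subseteq\mu$, for $B\in\mathcal{B}$, such that every pattern of membership and non-membership in fewer than $\kappa$ of them is realized by some $i<\mu$.

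For $\mathcal{A}\subseteq\mathcal{B}$ of size $<\kappa$ and $t\in X$, let
\[E(\mathcal{A},t)=\{i<\mu\mid \exists z\in X\ (t\subseteq z\text{ and }\forall B\in\mathcal{A}\ (i\in I_B\leftrightarrow z\in B))\}.\]
These sets are nonempty by independence, and they decrease as $\mathcal{A}$ and $t$ grow. Hence they generate a $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $D$, and let $U=\{B\in\mathcal{B}\mid I_B\in D\}$.

Given $\mathcal{A}$ and $t$, there is $i\in E(\mathcal{A},t)$ such that $i\in I_B\leftrightarrow I_B\in D$ for all $B\in\mathcal{A}$. So there is $z\supseteq t$ such that $z\in B\leftrightarrow B\in U$ for all $B\in\mathcal{A}$. It follows that $U$ is a fine $\kappa$-complete ultrafilter on the field $\mathcal{B}$. Its projections form a tower.
\end{proof}

The next lemma is standard. Let $\UU$ be an ultrafilter on $X$. A \emph{$\UU$-tree} is a nonempty set $T\subseteq\bigcup_{r<\omega}C_r(X)$, closed under initial segments, such that for every $s\in T$,
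\[\suc_T(s)=\{y\mid s^\frown\langle y\rangle\in T\}\in\UU.\]

\begin{lemma}\label{lemma:tree}
Let $\UU$ be a fine $\kappa$-complete ultrafilter on $X$, let $\rho<\kappa$, and let $F\colon C_\omega(X)\to\rho$ have Borel fibers. Then $F$ is constant on the infinite branches of some $\UU$-tree.
\end{lemma}
\begin{proof}
For $i<\rho$ consider the following game. In round $n$, player I picks $A_n\in\UU$. Player II then picks $x_n\in A_n$, subject to $x_n\supsetneq x_{n-1}$ when $n>0$. The legal moves of II always form a member of $\UU$. Player I wins if $F(\langle x_n\mid n<\omega\rangle)=i$. By Martin's theorem, Borel games on arbitrary sets of moves are determined \cite[Theorem 20.5]{Kechris}.

If I has a winning strategy for some $i$, then the finite sequences of moves of II against it form the required tree.

Otherwise, fix a winning strategy of II for each $i$. At a position consistent with this strategy where I is to move, the set of its possible replies meets every member of $\UU$, so it belongs to $\UU$. Recursively choose, for each possible reply, one move of I that produces it. This gives a $\UU$-tree $T_i$ with no branch of color $i$. By $\kappa$-completeness, $\bigcap_{i<\rho}T_i$ is a $\UU$-tree. It has an infinite branch, and this branch has no color, a contradiction.
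\end{proof}

\begin{theorem}\label{thm:main}
Suppose that there is a tower, and that $\kappa$ is $\omega$ or indestructibly measurable. Then $\Part^\omega(\kappa,\lambda)$ holds.
\end{theorem}
\begin{proof}
Fix a tower $\langle U_\delta\mid\delta<\lambda\rangle$. The phrase ``almost all $z\in P_\kappa\delta$'' always refers to $U_\delta$.

We define a forcing notion $\PP$. A condition is a function $p\colon P_\kappa\delta\to P_\kappa\delta$, for some $\delta=\delta(p)<\lambda$, such that each $\alpha<\delta$ belongs to $p(z)$ for almost all $z$. For conditions $p,q$ with $\delta(p)\leq\delta(q)$, consider the equation
\begin{equation}\label{eq:order}
q(z)\cap\delta(p)=p(z\cap\delta(p)).
\end{equation}
Let $q\leq p$ if \eqref{eq:order} holds for almost all $z\in P_\kappa\delta(q)$. Let $q\leq^*p$ if \eqref{eq:order} holds for all $z\in P_\kappa\delta(q)$ and, in addition, $q$ extends $p$ as a function. Both relations are transitive.

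We force with $\leq$. Thus two conditions with the same domain that agree almost everywhere force the same statements. The relation $\leq^*$ serves to pass limit stages.

\begin{claim}\label{claim:closure}
\leavevmode
\begin{enumerate}
\item For every $p\in\PP$ and $\gamma\in[\delta(p),\lambda)$ there is $q\leq^*p$ with $\delta(q)=\gamma$.
\item Suppose that $q\leq p$, $\delta(q)>\delta(p)$ and $W\in U_{\delta(q)}$. Then there is $q'\leq^*p$, with the same domain as $q$ and equal to $q$ almost everywhere, such that for every $z$,
\[q'(z)\not\subseteq\delta(p)\implies z\in W\text{ and }q'(z)=q(z).\]
\item Every $\leq^*$-decreasing sequence of length $<\lambda$ has a $\leq^*$-lower bound.
\item $\PP$ is $\kappa$-directed closed and adds no sequences of ordinals of length $<\lambda$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Let $q(z)=p(z\cap\delta(p))\cup(z\setminus\delta(p))$.

(2) Let $q'(z)=q(z)$ if $z\in W$, $\delta(p)\in z$ and \eqref{eq:order} holds at $z$. This covers almost all $z$. For the other $z$, let $q'(z)=p(z\cap\delta(p))$.

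(3) Let $\langle p_\eta\mid\eta<\xi\rangle$ be the sequence, $\delta_\eta=\delta(p_\eta)$ and $\delta=\sup_{\eta<\xi}\delta_\eta<\lambda$. For $z\in P_\kappa\delta$ let
\[q(z)=\bigcup_{\eta<\xi}p_\eta(z\cap\delta_\eta).\]
The union is increasing, and $q(z)\cap\delta_\eta=p_\eta(z\cap\delta_\eta)$ for all $\eta$. If $z\subseteq\delta_\eta$ for some $\eta$, then $q(z)=p_\eta(z)$. If there is no such $\eta$, then $\xi$ has a cofinal subset of size at most $|z|$. In both cases $|q(z)|<\kappa$. Each $\alpha<\delta_\eta$ belongs to $q(z)$ for almost all $z$, by the coherence of the tower. So $q$ is a condition and $q\leq^*p_\eta$ for all $\eta$.

(4) If $p,p'$ have a common extension and $\delta(p)\leq\delta(p')$, then $p'\leq p$. So a directed set $R$ of size $<\kappa$ is a chain. Let $\delta=\sup_{p\in R}\delta(p)$ and $q(z)=\bigcup_{p\in R}p(z\cap\delta(p))$. By the $\kappa$-completeness of $U_\delta$, $q$ is a condition below every member of $R$.

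Given fewer than $\lambda$ dense open sets, parts (1)--(3) produce, below any condition, a $\leq^*$-decreasing sequence that meets all of them and has a lower bound. This gives the second assertion.
\end{proof}

Let $G\subseteq\PP$ be generic. By Claim \ref{claim:closure} and \eqref{eq:small}, $V[G]$ has the same $X$, the same $C_\omega(X)$, and the same subsets of each $P_\kappa\delta$, $\delta<\lambda$, as $V$.

Let $\QQ$ be the set of pairs $(d,\delta)$ with $\delta<\lambda$ and $d\in P_\kappa\delta$. Let $(d',\delta')\leq(d,\delta)$ if $\delta'\geq\delta$ and $d'\cap\delta=d$. This order is $\kappa$-directed closed and is the same in $V$ and $V[G]$. Put
\[[d,\delta]=\{y\in X\mid y\cap\delta=d\}.\]

\begin{claim}\label{claim:relation}
In $V[G]$ there is a relation $\rhd$ between members of $\QQ$ and subsets of $X$ such that:
\begin{enumerate}
\item[(a)] $\{Y\mid(d,\delta)\rhd Y\}$ is a $\kappa$-complete filter containing $[d,\delta]$.
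\item[(b)] If $s'\leq s$ and $s\rhd Y$, then $s'\rhd Y$.
\item[(c)] For all $s\in\QQ$, $\rho<\kappa$ and $c\colon X\to\rho$, there are $s'\leq s$ and $i<\rho$ such that $s'\rhd c^{-1}\{i\}$.
\end{enumerate}
\end{claim}
\begin{proof}
Force with $\QQ$ over $V[G]$, and let $b$ be the union of the first coordinates of the generic filter. Then $b$ is unbounded in $\lambda$, and $b\cap\delta\in X$ for all $\delta<\lambda$. No sequences of ordinals of length $<\kappa$ were added, so $b$ has order type $\kappa$. Let $\langle\beta_k\mid k<\kappa\rangle$ be its increasing enumeration.

The model $V[G][b]$ is an extension of $V$ by the $\kappa$-directed closed forcing $\PP\times\QQ$. By the assumption on $\kappa$, it has a nonprincipal $\kappa$-complete ultrafilter $D$ on $\kappa$. In that model,
\[\mathcal{W}=\{Y\subseteq X\mid\{k<\kappa\mid b\cap\beta_k\in Y\}\in D\}\]
is a $\kappa$-complete ultrafilter that contains $[b\cap\delta,\delta]$ for every $\delta<\lambda$.

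Back in $V[G]$, fix a $\QQ$-name $\dot{\mathcal{W}}$ that is forced to be such an ultrafilter, and let $s\rhd Y$ mean $s\Vdash_\QQ\check Y\in\dot{\mathcal{W}}$. Properties (a)--(c) follow.
\end{proof}

Fix a $\PP$-name for such a relation; we denote it by $\rhd$ as well. In $V[G]$, let $\UU$ be the set of all $Y\subseteq X$ for which there is $p\in G$ such that
\begin{equation}\label{eq:witness}
(p(z),\delta(p))\rhd Y\quad\text{for almost all }z\in P_\kappa\delta(p).
\end{equation}

\begin{claim}\label{claim:ultra}
In $V[G]$, $\UU$ is a fine $\kappa$-complete ultrafilter on $X$.
\end{claim}
\begin{proof}
By (b), if $p$ satisfies \eqref{eq:witness} then so does every $q\leq p$. Together with (a), this shows that $\UU$ is a filter. Any $p\in G$ with $\delta(p)>\alpha$ witnesses that $\{y\mid\alpha\in y\}\in\UU$, so $\UU$ is fine. It remains to show that $\UU$ contains a piece of every partition of $X$ into fewer than $\kappa$ pieces.

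Work in $V$, and let $p_0\Vdash\dot c\colon X\to\rho$, where $\rho<\kappa$. We build a $\leq^*$-decreasing sequence $\langle p_k\mid k<\kappa\rangle$, with $\delta_k=\delta(p_k)$ strictly increasing, and functions
\[g_k\colon P_\kappa\delta_k\to P_\kappa\delta_{k+1},\qquad c_k\colon P_\kappa\delta_k\to\rho,\]
such that for all $d\in P_\kappa\delta_k$,
\[g_k(d)\cap\delta_k=d\quad\text{and}\quad p_{k+1}\Vdash(g_k(d),\delta_{k+1})\rhd\dot c^{-1}\{c_k(d)\}.\]
At limit stages use Claim \ref{claim:closure}(3). Suppose that $p_k$ is given. By (c), \eqref{eq:small} and Claim \ref{claim:closure}(4), some $p\leq p_k$ decides, for all $d$ simultaneously, a pair $(g_k(d),\gamma_d)\leq(d,\delta_k)$ and a color $c_k(d)$ with $(g_k(d),\gamma_d)\rhd\dot c^{-1}\{c_k(d)\}$. As $\lambda$ is regular, we may assume that $\delta(p)$ is above all the $\gamma_d$. By Claim \ref{claim:closure}(2) there is $p_{k+1}\leq^*p_k$ equal to $p$ almost everywhere. It is as required by (b).

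Let $\delta=\sup_{k<\kappa}\delta_k<\lambda$. For $z\in P_\kappa\delta$, let $k(z)$ be the least $k<\kappa$ such that $z\subseteq\delta_k$, and put
\[q(z)=g_{k(z)}(p_{k(z)}(z)),\qquad i(z)=c_{k(z)}(p_{k(z)}(z)).\]
Fix $k<\kappa$. Almost all $z$ have $\delta_k$ as an element. For such $z$ we have $k(z)>k$, and therefore
\[q(z)\cap\delta_k=p_{k(z)}(z)\cap\delta_k=p_k(z\cap\delta_k).\]
Hence $q$ is a condition and $q\leq p_k$ for all $k<\kappa$. By (b), $q$ forces $(q(z),\delta)\rhd\dot c^{-1}\{i(z)\}$ for every $z$. Since $U_\delta$ is $\kappa$-complete, $i(z)$ has a single value $i$ for almost all $z$. Thus $q\Vdash\dot c^{-1}\{i\}\in\dot\UU$.
\end{proof}

The next claim takes the place of normality. The set $H$ in it belongs to the ground model.

\begin{claim}\label{claim:diagonal}
Suppose that $p_0$ forces $\langle\dot A_x\mid x\in X\rangle$ to be a sequence of members of $\dot\UU$. Then in $V$ there are a decreasing sequence $\langle p_\xi\mid\xi<\lambda\rangle$ starting with $p_0$ and a cofinal set $H=\{y_\xi\mid\xi<\lambda\}$ such that
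\[y_\eta\subsetneq y_\xi\implies p_{\xi+1}\Vdash y_\xi\in\dot A_{y_\eta}.\]
\end{claim}
\begin{proof}
Enumerate $X$ as $\{t_\xi\mid\xi<\lambda\}$. We choose the $y_\xi$ and a $\leq^*$-decreasing sequence of $p_\xi$ so that, writing $\delta_\xi=\delta(p_\xi)$:
\begin{enumerate}
\item[(i)] $t_\xi\cup\{\delta_\xi\}\subseteq y_\xi\subseteq\delta_{\xi+1}$.
\item[(ii)] If $\eta<\xi$ and $\delta_\eta\in y_\xi$, then $p_{\xi+1}\Vdash y_\xi\in\dot A_{y_\eta}$.
\item[(iii)] For \emph{every} $z\in P_\kappa\delta_{\xi+1}$ such that $\delta_\xi\in p_{\xi+1}(z)$,
\[p_{\xi+1}\Vdash(p_{\xi+1}(z),\delta_{\xi+1})\rhd\dot A_{y_\xi}.\]
\end{enumerate}
For limit $\xi$, let $p_\xi$ be any $\leq^*$-lower bound of the earlier conditions. Suppose now that $p_\xi$ is given.

\emph{The choice of $y_\xi$.} By the definition of a condition and $\kappa$-completeness, there is $z\in P_\kappa\delta_\xi$ such that $d=p_\xi(z)$ includes $t_\xi\cap\delta_\xi$. Let $E=\{\eta<\xi\mid\delta_\eta\in d\}$. The $\delta_\eta$ are distinct by (i), so $|E|<\kappa$. For $\eta\in E$ we have $p_\xi\leq^*p_{\eta+1}$, and hence
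\[\delta_\eta\in d\cap\delta_{\eta+1}=p_{\eta+1}(z\cap\delta_{\eta+1}).\]
By (iii) at $\eta$ and (b), $p_\xi\Vdash(d,\delta_\xi)\rhd\dot A_{y_\eta}$.

Let $d'=d\cup t_\xi\cup\{\delta_\xi\}$, and take $\gamma<\lambda$ with $d'\subseteq\gamma$. Then $(d',\gamma)\leq(d,\delta_\xi)$. By (a) and (b),
\[p_\xi\Vdash[d',\gamma]\cap\bigcap_{\eta\in E}\dot A_{y_\eta}\neq\emptyset.\]
Choose $y_\xi\in X$ and $p'\leq p_\xi$ that forces $y_\xi$ into this intersection. We have $y_\xi\supseteq d'$ and $y_\xi\cap\delta_\xi=d$. So (ii) will hold as long as $p_{\xi+1}\leq p'$.

\emph{The choice of $p_{\xi+1}$.} Since $p'\Vdash\dot A_{y_\xi}\in\dot\UU$, we can decide a witness $p$ to \eqref{eq:witness}, together with the large set on which \eqref{eq:witness} holds. That is, there are $p\in\PP$, $W'\in U_{\delta(p)}$ and $q\leq p',p$ such that
\[q\Vdash(p(w),\delta(p))\rhd\dot A_{y_\xi}\quad\text{for all }w\in W'.\]
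We may assume that $y_\xi\subseteq\delta(q)$, so $\delta(q)>\delta_\xi$. Let $W\in U_{\delta(q)}$ be the set of those $w$ for which $w\cap\delta(p)\in W'$ and $q(w)\cap\delta(p)=p(w\cap\delta(p))$. By (b),
\[q\Vdash(q(w),\delta(q))\rhd\dot A_{y_\xi}\quad\text{for all }w\in W.\]
Apply Claim \ref{claim:closure}(2) to $q\leq p_\xi$ and $W$, and let $p_{\xi+1}\leq^*p_\xi$ be the result. It forces everything that $q$ does, so (i) and (ii) hold. If $\delta_\xi\in p_{\xi+1}(w)$, then $p_{\xi+1}(w)\not\subseteq\delta_\xi$, so $w\in W$ and $p_{\xi+1}(w)=q(w)$. This proves (iii) and completes the recursion.

By (i), $H$ is cofinal. If $y_\eta\subsetneq y_\xi$, then $\delta_\eta\in y_\xi\subseteq\delta_{\xi+1}$. Hence $\eta<\xi$, and (ii) applies.
\end{proof}

We can now finish the proof. In $V$, let $\rho<\kappa$ and let $F\colon C_\omega(X)\to\rho$ have Borel fibers. As $\PP$ does not change $C_\omega(X)$, in the extension $F$ is still total and its fibers are still Borel. By Claim \ref{claim:ultra} and Lemma \ref{lemma:tree}, there are $p_0\in\PP$, $i<\rho$ and a name $\dot T$ such that $p_0$ forces $\dot T$ to be a $\dot\UU$-tree all of whose infinite branches have color $i$. For $x\in X$, let $\dot A_x$ name the set
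\[\bigcap\{\suc_{T}(s)\mid s\in T\text{ and every entry of }s\text{ is a subset of }x\}.\]
The empty sequence is one of these $s$. There are fewer than $\kappa$ of them, since they are strictly increasing and $\kappa$ is $\omega$ or inaccessible. Hence $p_0\Vdash\dot A_x\in\dot\UU$.

Take $\langle p_\xi\mid\xi<\lambda\rangle$ and $H=\{y_\xi\mid\xi<\lambda\}$ from Claim \ref{claim:diagonal}. The set $H'=\{y\in H\mid y\supsetneq y_0\}$ is cofinal. Let $\vec x=\langle x_n\mid n<\omega\rangle\in C_\omega(H')$. Since $\lambda$ is regular and uncountable, a single $p_\xi$ forces that $x_0\in\dot A_{y_0}$ and that $x_{n+1}\in\dot A_{x_n}$ for all $n$. Thus $p_\xi$ forces that $\vec x$ is a branch of $\dot T$, and so that $F(\vec x)=i$. Both $F$ and $\vec x$ are in $V$, so $F(\vec x)=i$ holds in $V$.
\end{proof}

\begin{corollary}\label{cor:finite}
$\Part^\omega(\omega,\theta)$ holds for every infinite regular cardinal $\theta$.
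\end{corollary}
\begin{proof}
For $\theta>\omega$, apply Theorem \ref{thm:main} with $\kappa=\omega$ and $\lambda=\theta$. For $\theta=\omega$, restrict the coloring to the chain of finite initial segments of $\omega$. The statement then follows from the Galvin--Prikry theorem \cite{GalvinPrikry}, by which every finite Borel coloring of $[\omega]^\omega$ has an infinite homogeneous set.
\end{proof}

In the notation of \cite{JechShelah}, we have shown that
\[[A]^{<\omega}\to(\text{cofinal subset})^r_k\]
for all integers $r,k\geq2$ and all infinite sets $A$ of regular cardinality.

\section{Uncountable $\kappa$ and consistency results}\label{section:large}
We first recall the large cardinal notion that leads from partition properties back to filter extension.

\begin{definition}
A regular uncountable cardinal $\kappa$ is \emph{mildly $\lambda$-ineffable} if for every sequence $\langle d_x\mid x\in P_\kappa\lambda\rangle$ with $d_x\subseteq x$ there is $D\subseteq\lambda$ with the following property: for every $t\in P_\kappa\lambda$ there is $x\supseteq t$ such that $d_x\cap t=D\cap t$.
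\end{definition}

Carr \cite{Carr} proved that $\Part^3(\kappa,\lambda)$, even for two colors, implies that $\kappa$ is mildly $\lambda$-ineffable; see also \cite[Section 3]{FuchsMinden}. This lets us add partition properties to Hayut's equivalence.

\begin{theorem}
Let $\kappa$ be indestructibly measurable, let $\mu=\mu^{<\kappa}\geq\kappa$, and assume $2^\mu=\mu^+$. The following are equivalent:
\begin{enumerate}
\item $\kappa$ has the $\mu$-filter extension property.
\item $\mathcal{L}_{\kappa,\kappa}$-compactness holds for languages of size $\mu^+$.
\item $\Part^\omega(\kappa,\mu^+)$.
\item $\Part^3(\kappa,\mu^+)$.
\end{enumerate}
The implication from (1) to (3) does not need $2^\mu=\mu^+$.
\end{theorem}
\begin{proof}
Hayut \cite{Hayut} proved that for $\mu=\mu^{<\kappa}$, (1) is equivalent to $\mathcal{L}_{\kappa,\kappa}$-compactness for languages of size $2^\mu$. This gives the equivalence of (1) and (2).

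The cardinal $\lambda=\mu^+$ satisfies \eqref{eq:small}, and $2^{<\lambda}=2^\mu$. So (1) implies (3) by Lemma \ref{lemma:tower} and Theorem \ref{thm:main}. We have already noted that (3) implies (4).

Assume (4), and let $\mathcal{F}$ be a $\kappa$-complete filter on $\mu$. Identify $\mu^+$ with $\mathcal{P}(\mu)$. For $x\subseteq\mathcal{P}(\mu)$ of size $<\kappa$, pick $i_x<\mu$ that lies in every member of $x\cap\mathcal{F}$, and let $d_x=\{A\in x\mid i_x\in A\}$. By Carr's theorem there is $D\subseteq\mathcal{P}(\mu)$ as in the definition of mild ineffability. On each family $t$ of fewer than $\kappa$ sets, $D$ agrees with a principal ultrafilter that contains $t\cap\mathcal{F}$. Therefore $D$ is a $\kappa$-complete ultrafilter extending $\mathcal{F}$.
\end{proof}

\begin{corollary}\label{cor:least}
If the existence of a supercompact cardinal is consistent, then so is the following statement. The least measurable cardinal $\kappa$ satisfies $\Part^\omega(\kappa,\lambda)$ for every regular $\lambda>\kappa$ that is not the successor of a cardinal of cofinality $<\kappa$.
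\end{corollary}
\begin{proof}
Starting from a supercompact cardinal, Apter and Gitik \cite{ApterGitik} construct a model in which the least measurable cardinal $\kappa$ is strongly compact and remains so after every $\kappa$-directed closed forcing. In that model $\kappa$ is indestructibly measurable and has the $\mu$-filter extension property for every $\mu$.

By Solovay's theorem \cite{Solovay}, $\nu^{<\kappa}=\nu$ for every regular $\nu\geq\kappa$. It follows that $\nu^{<\kappa}\leq\nu^+$ for all $\nu\geq\kappa$, and that $\nu^{<\kappa}=\nu$ whenever $\nu$ has cofinality at least $\kappa$. So every $\lambda$ as in the statement satisfies \eqref{eq:small}. Apply Lemma \ref{lemma:tower} with $\mu=\lambda$, and then Theorem \ref{thm:main}.
\end{proof}

Magidor \cite{Magidor} showed that the relation for pairs with a \emph{stationary} homogeneous set implies $\lambda$-ineffability, and that $\lambda$-ineffability for arbitrarily large $\lambda$ implies supercompactness. By Corollary \ref{cor:least}, cofinal homogeneous sets for arbitrarily large $\lambda$, even for all exponents, do not give a measurable cardinal below $\kappa$.

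Earlier sufficient conditions for $\Part^2(\kappa,\lambda)$ with two colors, quoted from work of Matet in \cite[Fact 3.25]{FuchsMinden}, are of two kinds. One is almost $\lambda^{<\kappa}$-ineffability, a local form of supercompactness. The other is mild $\lambda^{<\kappa}$-ineffability together with $\mathrm{cov}(\mathbf{M}_{\kappa,\lambda})>\lambda^{<\kappa}$, which requires $\lambda<2^\kappa$. Neither applies to the least measurable cardinal when $\lambda$ is large.

The regularity of $\lambda$ is essential to our proof. In Claim \ref{claim:ultra} it allows us to bound the ordinals $\gamma_d$, and for singular $\lambda$ they may be cofinal. We expect nevertheless that the remaining instances of Problem~4 of \cite{JechShelah} cannot be refuted.

\begin{conjecture}
If $V=L$, then $\Part^r(\omega,\lambda)$ holds for every singular $\lambda$ and every finite $r\geq3$.
\end{conjecture}

\end{document}
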